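# Geodesic centers in hyperbolic graphs: additive error 5δ is achievable, and below 3δ is NP-hard

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let G be a connected unweighted graph with n ≥ 2 vertices and m edges, and let 1 ≤ k ≤ n. A *geodesic* is a shortest path. The *radius* of a family of geodesics is the largest distance from a vertex to their union. The problem *k-Geodesic Center* asks for at most k geodesics of minimum radius. We write R for this minimum.

The Gromov product is (x|y)_z = ½(d(x,z)+d(y,z)−d(x,y)). It satisfies (x|y)_z+(z|y)_x = d(x,z). The *hyperbolicity* δ of G is the least number such that all vertices satisfy

(x|z)_w ≥ min{(x|y)_w, (y|z)_w} − δ.  (H)

Equivalently, the *four-point condition* holds:

d(x,y)+d(z,w) ≤ max{d(x,z)+d(y,w), d(x,w)+d(y,z)} + 2δ.

In particular, 2δ is an integer.

The *thinness* τ is the least integer such that all geodesic triangles of the metric graph are τ-thin. We use the following consequence.

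**(T)** For any geodesics from x to y and from x to z, and any integer 0 ≤ t ≤ (y|z)_x, their vertices at distance t from x are at most τ apart.

Hence every vertex on a side of a geodesic triangle is within τ of a vertex on another side. It is standard that δ ≤ τ ≤ 4δ+O(1); see [1, §2].

### Previous results

For general k, the best bound I know is due to Chakraborty and Vaxès [1]. They obtain radius **R+6τ+1 in time O(mn² log n)**, which in terms of δ is an error of 24δ+O(1). The recent accounts [2,3] report no improvement. The problem is NP-hard for each fixed k [1], but I know of no lower bound on the coefficient of δ.

More is known for k=1. Dragan and Leitert [4] solve this case exactly in time O(n^{4δ+4}), and Mohammed [5] gave an O(δ) approximation before [1].

### New results

**Theorem A.** Without knowing δ or τ, one can deterministically compute k geodesics of radius at most

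1. R+6δ, in time O(km);
2. R+min{⌈5δ⌉, 3τ}, in time O(km log(δ+2)).

Thus 6τ+1 drops to 3τ, and 24δ+O(1) drops to ⌈5δ⌉. The running time improves by a factor of at least n for every k. Part 1 takes linear time for fixed k.

**Theorem B.** Let 0<ε<1 and C≥0 be constants, and let k be part of the input. Unless P=NP, no polynomial-time algorithm always achieves radius R+(3−ε)δ+C. This holds even when δ is bounded by a constant depending only on ε and C.

The best coefficient of δ achievable in polynomial time therefore lies between 3 and 5, unless P=NP. I do not determine its exact value. The next theorem shows that the lower bound needs unbounded k.

**Theorem C.** For 0<ε≤1, radius R+εδ can be achieved in time n^{O(k²/ε)}. In particular, the problem can be solved exactly in time n^{O(k²(δ+1))}.

Theorem A keeps the plan of [1]: solve a rooted problem with 2k−1 paths, then pair up the ends. The gains come from an exact exchange inequality in place of shallow pairings, a direct comparison with the unrooted optimum, and a root found by one breadth-first search (BFS).

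## 2. Two lemmas

**Lemma 1.** Let P be a geodesic from x to y, and let P(t) be its vertex at distance t from x. For every vertex u,

0 ≤ d(u,P(t)) − (x|y)_u − |t−(u|y)_x| ≤ 2δ.

Consequently, (x|y)_u ≤ d(u,P) ≤ ⌈(x|y)_u⌉+2δ.

*Proof.* We have

(x|y)_u+|t−(u|y)_x| = max{d(u,x)−t, d(u,y)−d(x,y)+t}.

The triangle inequality gives the lower bound. The four-point condition for u, P(t), x, y gives the upper bound. For the last assertion take t=⌊(u|y)_x⌋, noting that (u|y)_x is an integer exactly when (x|y)_u is. ∎

**Greedy pairing.** The input is a root o and a nonempty list S of at most 2k−1 vertices.

1. Repeat entries until the list has length 2k−1.
2. Repeatedly remove two entries a,b minimizing (a|b)_o, and pair them.
3. Pair the last entry z with o.
4. Output an arbitrary geodesic for each of the k pairs.

This takes O(km) time: run a BFS from o and from each entry, then bucket-sort the O(k²) products.

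**Lemma 2.** Let a∈S.

(i) For every vertex u, some output pair {x,y} has (x|y)_u ≤ (o|a)_u+δ.

(ii) Every vertex p of every geodesic from o to a is within τ of an output geodesic.

*Proof.* If a is the last entry, (i) is trivial and (ii) follows from (T). Otherwise, let b be its partner. Since z was available when a and b were paired,

(a|b)_o ≤ (a|z)_o.  (1)

(i) Inequality (1) says that d(o,b)+d(a,z) ≤ d(a,b)+d(o,z). Equivalently,

(o|b)_u+(a|z)_u ≥ (a|b)_u+(o|z)_u.

Let q=min{(a|b)_u,(o|z)_u}. Then (o|b)_u ≥ q or (a|z)_u ≥ q. Apply (H) at u to o,b,a in the first case and to o,z,a in the second. Either way, (o|a)_u ≥ q−δ.

(ii) If d(o,p) ≤ (a|z)_o, then (T) puts p within τ of the geodesic from o to z. Otherwise (1) gives d(a,p) ≤ d(o,a)−(a|b)_o = (o|b)_a. Then (T) puts p within τ of the geodesic from a to b. ∎

## 3. Errors 6δ and ⌈5δ⌉

Fix any vertex r₀, and let r be a vertex farthest from r₀. In this section, write h(u)=d(r,u) and Λ=R+2δ.

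For a nonnegative λ∈½ℤ, a *λ-skeleton* is a set S of at most 2k−1 vertices such that:

- every s∈S has h(s) ≥ 2λ;
- every vertex u has h(u) ≤ 2λ, or has (r|s)_u ≤ λ for some s∈S.

**Lemma 3.** From a λ-skeleton one obtains, in O(km) time, a solution of radius at most ⌈λ+3δ⌉.

*Proof.* By Lemma 1, it suffices that each u has product at most λ+δ with some output pair.

If S is empty, output a geodesic from r to r₀. The choice of r gives (r|r₀)_u ≤ h(u)/2 ≤ λ.

Otherwise, use greedy pairing with root r, and let z be the partner of r. Lemma 2(i) handles all u with h(u)>2λ. If h(u) ≤ 2λ ≤ h(z), then

d(u,z)+d(r,r₀) ≤ max{h(u)+d(z,r₀), h(z)+d(u,r₀)}+2δ ≤ h(z)+d(r,r₀)+2δ.

Thus (r|z)_u ≤ h(u)/2+δ ≤ λ+δ. ∎

**Lemma 4.** Every list of 2k vertices with h>2Λ has two entries u,v such that

(u|v)_r ≥ min{h(u),h(v)} − Λ.

*Proof.* Fix k optimal geodesics, and regard their 2k ends as distinct objects. Each entry v is within R of one of these geodesics, say with ends x,y. Then (x|y)_v ≤ R. By (H), some e∈{x,y} has (e|r)_v ≤ R+δ, that is,

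(v|e)_r ≥ h(v)−R−δ.

Assign v to e. If two entries are assigned to the same end, (H) proves the lemma.

Otherwise, every end is used. Let x,y be the ends of an optimal geodesic within R of r, and let u be assigned to x. Then (x|u)_r > 2Λ−R−δ ≥ Λ. Since r is farthest from r₀, we also have (u|r₀)_r ≥ h(u)/2 > Λ. Hence (x|r₀)_r > R+δ. Likewise, (y|r₀)_r > R+δ. Now (H) gives (x|y)_r > R, contradicting Lemma 1. ∎

### Proof of Theorem A(1)

We use a variant of Gonzalez's farthest-first traversal [6]. For j=1,…,2k, let s_j maximize

ψ_j(u) = min{h(u)/2, (r|s₁)_u, …, (r|s_{j−1})_u}.

Each step takes one BFS. Put ℓ=ψ_{2k}(s_{2k}). Then ψ_j(s_j) ≥ ℓ for all j, so {s₁,…,s_{2k−1}} is an ℓ-skeleton. By Lemma 3, it remains to prove that ℓ ≤ Λ+δ.

Suppose that ℓ>Λ+δ. Lemma 4 gives a=s_i and b=s_j, with i<j, such that (a|b)_r ≥ min{h(a),h(b)}−Λ. Since ℓ ≤ (r|a)_b = h(b)−(a|b)_r, we obtain

h(b)>h(a)+δ and (a|b)_r ≥ h(a)−Λ.

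Next, ψ_i(b) ≤ ψ_i(a) ≤ h(a)/2 < h(b)/2. So some s∈{s₁,…,s_{i−1}} satisfies

(r|s)_b = ψ_i(b) ≤ ψ_i(a) ≤ (r|s)_a.

It follows that

(s|b)_r ≥ (s|a)_r+h(b)−h(a) > (s|a)_r+δ.

Moreover, (r|s)_a ≥ ℓ gives (s|a)_r ≤ h(a)−ℓ < (a|b)_r−δ. The last two conclusions contradict (H) for s,b,a at r. ∎

### The bound ⌈5δ⌉

Define Test(λ) as follows. Mark all u with h(u) ≤ 2λ. While an unmarked vertex remains, choose one, v, with maximum h, and mark all u with (r|v)_u ≤ λ. The test *fails* as soon as 2k vertices have been chosen. Otherwise it succeeds, and the chosen vertices form a λ-skeleton. A test takes O(km) time.

The test succeeds whenever λ ≥ Λ. Indeed, if it failed, Lemma 4 would apply to the chosen vertices. Name the resulting pair so that v was chosen before u. Then h(u) ≤ h(v), so (r|v)_u = h(u)−(u|v)_r ≤ Λ. Thus u had already been marked, a contradiction.

By Lemma 3, the test fails whenever λ<R−3δ−½. We also declare it to fail for λ<0. The number ℓ computed above satisfies R−3δ−½ ≤ ℓ ≤ R+3δ.

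Start at ℓ and move with doubling steps, downwards if Test(ℓ) succeeds and upwards otherwise, until the outcome changes. Then bisect, maintaining a failing lower value and a succeeding upper value. No monotonicity of the test is needed.

After O(log(δ+2)) tests, we have λ such that Test(λ) succeeds and Test(λ−½) fails. Hence λ ≤ Λ, and Lemma 3 gives radius at most R+⌈5δ⌉. ∎

## 4. Error 3τ

In this section λ is a nonnegative integer. For a geodesic Q from a to z, the *shadow of a along Q* consists of the vertices within 2λ of a or within λ of Q. Part (i) of the next lemma is the ball-covering argument of Chepoi and Estellon [7].

**Lemma 5.** Let Q be a geodesic from a to z.

(i) Let a′∈Q be at distance λ from a. If d(a,u) ≤ 2λ and d(z,u) ≤ d(z,a), then d(u,a′) ≤ λ+τ.

(ii) If u is in the shadow of a and d(z,u) ≥ d(z,a), then d(a,u) ≤ 2λ.

(iii) Let λ ≥ R+2τ. Suppose a,b,c are within R of vertices p_a,p_b,p_c, respectively, which lie in this order on a geodesic (ties allowed). Then b is in the shadow of a or of c, along any given geodesics from a and c to z.

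*Proof.* (i) If λ ≤ (u|z)_a, then a′ is within τ of the vertex at distance λ from a on a geodesic from a to u. Otherwise d(z,a′) ≤ (a|u)_z, and a′ is within τ of the vertex at distance d(z,a)−λ from z on a geodesic from z to u. In each case, that vertex is within λ of u.

(ii) If w∈Q is within λ of u, then d(a,w) = d(z,a)−d(z,w) ≤ d(z,u)−d(z,w) ≤ λ.

(iii) In a triangle with corners p_a,p_c,z, the vertex p_b is within τ of another side, say the one from p_a to z. Now use a triangle with corners p_a,a,z. It shows that p_b is within 2τ of the given geodesic from a to z, or of a geodesic from a to p_a. In the first case b is within λ of the given geodesic. In the second, d(a,b) ≤ 2R+2τ ≤ 2λ. ∎

**The test.** Keep r₀ and r from Section 3. If d(r,r₀) ≤ λ, succeed and output the one-vertex path r₀. Otherwise proceed as follows.

1. Let o be at distance λ from r on a geodesic from r to r₀. Mark all vertices within 2λ of r.
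2. While an unmarked vertex remains, choose one, v, farthest from o. Choose a geodesic Q_v from v to o, and mark the shadow of v along Q_v. Fail as soon as 2k vertices have been chosen.
3. For each chosen v, let v′∈Q_v be at distance λ from v. It exists because d(v,o) ≥ d(v,r)−λ > λ. Apply greedy pairing to the vertices v′ with root o. If there are none, output o.

The test takes O(km) time.

**A successful test gives radius at most λ+τ.** By Lemma 5(i) with z=r₀, the vertices marked in step 1 are within λ+τ of o.

Suppose u is first marked by v. Then d(o,u) ≤ d(o,v). If d(u,v) ≤ 2λ, Lemma 5(i) gives d(u,v′) ≤ λ+τ. Otherwise u is within λ of the part of Q_v between v′ and o, and Lemma 2(ii) applies.

**The test succeeds when λ ≥ R+2τ.** No chosen vertex lies in the shadow of an earlier one. None lies in the shadow of a later one either: by Lemma 5(ii), the two would be within 2λ, so the later one would have been marked.

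By Lemma 5(iii), at most two chosen vertices are therefore within R of any one optimal geodesic.

Now take an optimal geodesic within R of r. Suppose that two chosen vertices a,b are also within R of it, and order r,a,b by their nearest points on it.

- If r is in the middle, parts (iii) and (ii) of Lemma 5, with z=r₀, put a or b within 2λ of r. This contradicts step 1.
- If b, say, is in the middle, Lemma 5(iii) with z=o puts b in the shadow of r along a geodesic to o. That geodesic has length λ, so d(b,r) ≤ 2λ. This again contradicts step 1.

Hence at most 2k−1 vertices are chosen.

The test thus succeeds for λ ≥ R+2τ and fails for λ<R−τ. Run the search of Section 3 over the integers, starting at ⌊ℓ⌋. It finds a successful λ ≤ R+2τ in O(log(τ+2)) = O(log(δ+2)) tests, giving radius at most R+3τ. Returning the better of this solution and that of Section 3 proves Theorem A(2). ∎

## 5. The lower bound

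We encode 3-colouring as a problem of pairing vertices so that prescribed routes visit all terminals. We then build a 1-hyperbolic metric in which a route that misses a terminal stays at distance 3 from it. Finally, we turn the metric into a graph and force solutions to follow the routes.

### 5.1 A pairing problem

Partitions into induced three-vertex paths were used for a related hardness result in [8]. We need a special form.

**Lemma 6.** From a graph F with at least one edge, one can construct in polynomial time a graph Γ with the following properties. Its vertices are 2k *portals* and an independent set of *hubs*. Exactly k hubs are *terminals*.

(a) Γ has no K₄ and no induced 4-cycle.

(b) Any two nonadjacent portals have exactly one common hub neighbour.

Define the *route* between two portals to be their edge if they are adjacent, and otherwise the path through this hub.

(c) F is 3-colourable if and only if the portals can be paired so that every terminal lies on the route of some pair.

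*Proof.* Let e₁,…,e_q be the edges of F. For each vertex v of F and colour c∈{1,2,3}, create portals p(v,c,0),…,p(v,c,2q). Identify the three portals p(v,c,0). Define *slots*

σ(v,c,j)={p(v,c,j−1), p(v,c,j)} for 1≤j≤2q,

σ(v)={p(v,1,2q), p(v,2,2q), p(v,3,2q)}.

For each v there are 6q+1 slots and 6q+1 portals. There are exactly three bijections assigning to each of these slots one of its own portals. Each is determined by the colour c whose first slot takes the common portal. All slots σ(v,c,j) then take their lower portal, the slots of the other two colours take their upper portal, and σ(v) takes p(v,c,2q).

For each edge e_j=vw and each colour c, add the path

p(v,c,2j), p(v,c,2j−1), p(w,c,2j−1), p(w,c,2j),

and a terminal adjacent to its four vertices. This terminal represents the slots σ(v,c,2j) and σ(w,c,2j). A nonadjacent pair of its neighbours is precisely a choice of one portal from each slot, other than the two lower portals. These four-vertex paths are pairwise disjoint.

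For each remaining slot, add a terminal adjacent to the portals of that slot and to one new private portal. There are now twice as many portals as terminals, and two terminals share at most one neighbour.

Finally, for each nonadjacent pair of portals with no common terminal, add a hub adjacent to just that pair. Any two hubs share at most one neighbour, so (b) holds.

The portals induce a forest and the hubs are independent, so there is no K₄. A 4-cycle must contain exactly one hub. Its three portals lie on one of the four-vertex paths, so its hub is the terminal of that path. The cycle therefore has a chord, proving (a).

In a pairing as in (c), each of the k routes contains exactly one terminal. Each private portal must then be used at its own terminal. Such pairings therefore correspond to assignments of portals to slots that give adjacent vertices of F different colours. ∎

### 5.2 A 1-hyperbolic metric

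Put ρ(a)=3 for portals and ρ(a)=2 for hubs. Regard each edge ab of Γ as a segment of length ρ(a)+ρ(b)−2, and let L be the resulting path metric.

For 1 ≤ h ≤ ρ(a), let (a,b,h) name the point of ab at distance ρ(a)−h from a. We call a its *owner*, b its *direction* and h its *height*. Fix an integer s ≥ 2. Let X be the finite set of these points with h∈(1/s)ℤ. It contains V(Γ).

For x=(a,b,h), put h_x=h and α_x=(h−1)/(ρ(a)−1). Note that α_x ≤ 1 and 1+α_x ≤ h_x. Define g_x on V(Γ) by

- g_x(a)=h_x and g_x(b)=1;
- g_x(i)=α_x for the other neighbours i of a;
- g_x(i)=0 otherwise.

Vertices of Γ and points of height 1 may have several names, but h_x and g_x do not depend on the name. For i∈V(Γ), set

φ_i(x)=ρ(i)+h_x−2g_x(i),

and define

D(x,z)=max{ min(2,L(x,z)), max_i |φ_i(x)−φ_i(z)| }.

Along edges, each φ_i is continuous with slopes in {−1,0,1}. Also φ_i(i)=0. Thus D is a metric on X with values in (1/s)ℤ, and φ_i(x) ≤ D(i,x) ≤ L(i,x). More generally, D ≤ L. Since 0 ≤ g_x ≤ h_x, we also have D(x,z) ≤ h_x+h_z ≤ 6.

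**Routes.** For distinct portals a,b, the value φ_a(b) is 4 if they are adjacent and 6 otherwise. This equals the length of their route, so D(a,b) is that length.

If a terminal u is not on a route, then every point x of that route satisfies

D(u,x) ≥ 3.  (2)

Indeed, name x using an edge of the route, so that u is neither its owner nor its direction. If the owner is a portal, g_x(u) ≤ (h_x−1)/2. If it is a hub, g_x(u)=0. In both cases φ_u(x) ≥ 3.

Write ⟨x,z⟩=½(h_x+h_z−D(x,z)). The inequality D(x,z) ≥ φ_i(z)−φ_i(x) becomes

⟨x,z⟩ ≤ h_x−g_x(i)+g_z(i).  (3)

In particular, if x and z have owners a and b, then

⟨x,z⟩ ≤ min{g_z(a), g_x(b)}.  (4)

**Lemma 7.** The metric D is 1-hyperbolic.

*Proof.* We first establish two inequalities, for all i,j∈V(Γ) and x,z∈X:

φ_i(j) ≤ φ_i(x)+φ_j(x),  (5)

φ_i(x)+φ_j(z) ≤ max{D(x,z)+φ_i(j), φ_j(x)+φ_i(z)}+2.  (6)

Inequality (5) says that g_x(i)+g_x(j) ≤ h_x+g_j(i). If i=j, use g_x(i) ≤ min{h_x,ρ(i)}. If i and j are adjacent, the left side is at most h_x+1. If they are distinct and nonadjacent, it equals h_x when one of them owns x, and is at most 1+α_x otherwise.

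For (6), put B=g_x(i)+g_z(j). A violation means that

⟨x,z⟩+g_j(i) > B+1 and g_x(j)+g_z(i) > B+1.

The second inequality gives i≠j, so the first gives ⟨x,z⟩>B. Let a,b be the owners of x,z. By (4), j≠a and i≠b. Hence g_x(j) and g_z(i) are at most 1, and both exceed B. It follows that B<1, that i≠a and j≠b, and that aj and bi are edges.

*Case a=b.* Since g_x(j)>g_x(i), the direction of x is j. Likewise, the direction of z is i. Thus B=α_x+α_z.

If a is a hub, (3) at coordinate j gives ⟨x,z⟩ ≤ h_x−1+α_z = B, a contradiction.

If a is a portal, then h_x+h_z=2+2B. The path from x to z through a has length 4−2B>2. Any path avoiding a passes through j and i and has length at least 2. So D(x,z) ≥ 2, and again ⟨x,z⟩ ≤ B.

*Case a≠b.* Now B < ⟨x,z⟩ ≤ g_x(b) ≤ 1. So ab is an edge, and the first inequality of the violation forces ij to be an edge. The 4-cycle a,j,i,b has a chord, by symmetry ai. Then both g_x(j) and g_x(b) exceed g_x(i) ≥ α_x. This is impossible, because x has only one direction. Thus (6) holds.

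Now take x,y,z,w∈X. Put Σ₁=D(x,z)+D(y,w) and Σ₂=D(x,w)+D(y,z). We must show that

D(x,y)+D(z,w) ≤ max{Σ₁,Σ₂}+2.

Each distance on the left is at most (Σ₁+Σ₂)/2, so we are done if either is at most 2. Otherwise, after swapping names within the pairs, there are i,j with D(x,y)=φ_i(x)−φ_i(y) and D(z,w)=φ_j(z)−φ_j(w).

Subtract φ_i(y)+φ_j(w) from (6). By (5) at w, the first term of the maximum becomes at most D(x,z)+φ_i(w)−φ_i(y) ≤ Σ₁. The second becomes at most Σ₂. ∎

The next lemma will keep the reduction polynomial.

**Lemma 8.** Fix x∈X, an owner a and a height h. The function b ↦ D(x,(a,b,h)) attains its maximum at all but at most one neighbour b of a.

*Proof.* Write x=(a′,b′,h′) and z=(a,b,h). Let b₀=b′ if a′=a, and b₀=a′ otherwise. We show that each of the two terms defining D is constant over b≠b₀, and is no larger at b₀.

For b≠b₀, a path from z to x must pass through a or b. Both points are at L-distance at least 1 from b. So the first term equals min{2, L(x,a)+ρ(a)−h}, which also bounds it at b₀.

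For the second term, first suppose a′=a. It is constant over b≠b₀ by symmetry. At b₀ it equals |h−h′|, and the coordinate i=a gives this value for every b.

If a′≠a, the second term equals

h_x+h_z−2 min{g_z(a′), g_x(a)}.  (7)

To see this, consider the right side of (3). It equals g_z(a′) for i=a′. It is at least h_z ≥ g_x(a) for i=a. For any other i it is at least g_x(a), because g_x(i)+g_x(a) ≤ 1+α_x ≤ h_x. Exchanging x and z proves (7).

Finally, g_z(a′) is constant over b≠a′ and is no smaller at b=a′. ∎

### 5.3 From the metric to a graph

We use the integer version of the injective hull of Isbell and Dress. That hulls preserve hyperbolicity is known [9], and we include the short argument. The additional point here is that this particular hull has polynomial size.

**Lemma 9.** For fixed s, one can construct in polynomial time a graph H that contains (X,sD) isometrically, has diameter at most 6s, and has hyperbolicity at most s.

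*Proof.* Call f:X→(1/s)ℤ *feasible* if f(x)+f(y) ≥ D(x,y) for all x,y. The vertices of H are the pointwise minimal feasible functions. Two are adjacent if their sup-norm distance is 1/s.

Minimality means that f(x)=max_y(D(x,y)−f(y)) for all x. Hence 0 ≤ f ≤ 6, and any two vertices satisfy

‖f−f′‖ = max_x(f(x)−f′(x)) = max_{x,y}(D(x,y)−f(x)−f′(y)).  (8)

For f≠f′, the function min{f+1/s, f′+‖f−f′‖−1/s} is feasible. By (8), a minimal feasible function below it is a neighbour of f that is closer to f′ by 1/s. Thus d_H(f,f′)=s‖f−f′‖ ≤ 6s. The map x ↦ D(x,·) is the required embedding.

By (8), for suitable points x₁,…,x₄,

‖f₁−f₂‖+‖f₃−f₄‖ = D(x₁,x₂)+D(x₃,x₄)−∑ f_i(x_i).

Applying Lemma 7 and then (8) shows that H has hyperbolicity at most s.

It remains to enumerate the vertices of H. Fix a vertex f. Let K be the set of owners of names x with f(x)<h_x. By (4), points with distinct nonadjacent owners are at distance h_x+h_z. So K is a clique, and |K| ≤ 3.

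For each a∈K and each height h, select two names (a,b,h) with the smallest values of f, or the only such name if a has degree 1. The resulting set Q has at most 6(2s+1) elements. Put

f_Q(x)=max_{q∈Q}(D(x,q)−f(q)),

with value −∞ if Q is empty. By Lemma 8, f_Q(x) is also the maximum of D(x,z)−f(z) over all z with an owner in K. Every other z has f(z) ≥ h_z, and hence D(x,z)−f(z) ≤ h_x. Therefore

f⁺(x) := max{f(x),h_x} = max{f_Q(x),h_x}.

We have f⁺ ≥ f, with equality at points having no owner in K. Consequently,

f(x)=max{ f_Q(x), max_z(D(x,z)−f⁺(z)) }.

So Q and the values of f on Q determine f. We enumerate these |X|^{O(s)} possibilities and keep the minimal feasible functions. ∎

### 5.4 Proof of Theorem B

Choose integers s ≥ 30/ε and M>max{6s,C}. Each route is a geodesic of H of length 4s or 6s.

For each pair of portals a,b, add a new path from a to b of the same length as their route. Call it their *lane*. Join each internal vertex of the lane to the corresponding vertex of the route by an edge, called a *rung*. Call the resulting graph H′. Contracting the rungs retracts H′ onto H, so H is isometric in H′.

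Replace every edge of H′ by a path of length M, except for one edge in each lane, which gets length M−1. Call the result G₀.

**Each lane is the unique geodesic between its ends in G₀.** Let t=d_H(a,b) ≤ 6s. The lane has length Mt−1. A path of H′ with more than t edges gets length at least (M−1)(t+1) ≥ Mt.

A path from a to b with exactly t edges uses no rung, since retracting would shorten it. It contains no third portal, since that would require at least 8s edges. So it is the lane, or it lies in H and gets length Mt.

**Distances in G₀.** Map each vertex x to a vertex π(x) of H by moving to a nearest vertex of H′ and then, if necessary, along a rung. This moves x by at most 3M/2, and maps each lane into its route. Distances between vertices of H lie between (M−1)d_H and Md_H, and d_H<M. Hence

|d_{G₀}(x,y) − M·d_H(π(x),π(y))| ≤ 4M.

Each sum in the four-point condition changes by at most 8M, so δ(G₀) ≤ (s+8)M. A terminal is within M of a lane if it lies on the corresponding route. Otherwise, by (2), its distance to the lane is at least (3s−4)M.

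**The instance.** Let Δ be the diameter of G₀, so Δ ≥ 3sM. Attach a pendant path of length Δ at each terminal, and one of length 2Δ at each portal. This is the graph G, and k is as in Lemma 6. The hyperbolicity of a graph is the maximum over its blocks, so δ(G) ≤ (s+8)M.

If F is 3-colourable, take the pairing from Lemma 6(c) and extend its lanes to the tips of the portal paths. These k geodesics have radius at most Δ+M.

Conversely, suppose a solution has radius less than Δ+(3s−4)M, and therefore less than 2Δ. Each of the 2k portal paths contains a vertex of the solution other than its portal. It therefore contains an end of one of the geodesics. This accounts for all 2k ends. So the solution pairs the portals and follows their lanes.

The tip attached to each terminal is covered, so that terminal is at distance less than (3s−4)M from one of these lanes. It therefore lies on the corresponding route. By Lemma 6(c), F is 3-colourable.

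The gap between the two cases is at least (3s−5)M. By the choice of s and M,

(3−ε)δ(G)+C ≤ (3−ε)(s+8)M+C < (3s−5)M.

An algorithm as in Theorem B would thus decide 3-colourability in polynomial time. ∎

Since τ ≤ 4δ+O(1), additive error cτ+C is also NP-hard to achieve for every constant c<3/4.

## 6. Fixed k: proof of Theorem C

We use dynamic programming over short windows of the geodesics, in the spirit of the algorithm for k=1 in [4].

Compute δ and put σ=⌊εδ⌋+1. Guess R and the ends x_i,y_i of k optimal geodesics. There are n^{O(k)} guesses. Put t_i(u)=(u|y_i)_{x_i}.

Introduce a vertex-valued variable p_{i,t} for t=d(x_i,y_i) and for each smaller nonnegative multiple t of σ. Impose these constraints:

1. The first and last variables of path i equal x_i and y_i.
2. Consecutive variables p_{i,t}, p_{i,t′} are at distance t′−t.
3. For each vertex u, some variable with |t−t_i(u)| ≤ 2δ+σ satisfies d(u,p_{i,t}) ≤ R+σ−1.

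Any solution yields k geodesics of radius at most R+εδ. For the correct guess, the optimal geodesics give a solution. Indeed, by Lemma 1, a vertex of path i nearest to u has position within 2δ+½ of t_i(u), and some variable lies within σ−1 of that position.

We show that this system has small pathwidth. Fix any vertex r. Put c_i=(x_i|y_i)_r and W=4δ+σ, and write a₊=max{a,0}. For μ=0,½,1,…,2n, let the bag B_μ contain the variables p_{i,t} that satisfy one of the following:

- |t−t_i(e)| ≤ W for one of the 2k guessed ends e;
- |t−t_i(r)| differs from (μ−c_i)₊ by at most W.

Each bag has O(k²/ε) variables. Since (μ−c_i)₊ is monotone in μ, each variable occurs in an interval of bags. The bag with μ=c_i+|t−t_i(r)| contains p_{i,t} and its successor.

It remains to find a bag containing the constraint of each vertex u. Let e be a guessed end maximizing (u|e)_r, and let μ be this maximum. Fix i, and put ξ=(u|x_i)_r and η=(u|y_i)_r. Expanding the products shows that every vertex v satisfies

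t_i(v)=t_i(r)+(v|y_i)_r−(v|x_i)_r.  (9)

*Case max{ξ,η}<μ−δ.* Applying (H) to u,e,x_i gives |ξ−(e|x_i)_r| ≤ δ. Similarly, |η−(e|y_i)_r| ≤ δ. By (9), |t_i(u)−t_i(e)| ≤ 2δ.

*Case μ−δ ≤ max{ξ,η} ≤ μ.* By (H), min{ξ,η} is within δ of min{max{ξ,η}, c_i}. Therefore |t_i(u)−t_i(r)| = |ξ−η| is within 2δ of (μ−c_i)₊.

In both cases, B_μ contains all variables of path i that occur in the constraint of u. The bags thus form a path decomposition of the constraint system. Dynamic programming over assignments to the bags solves it in time n^{O(k²/ε)}. We return the best solution over all guesses.

Taking ε=1/(δ+1) gives σ=1, and hence an exact algorithm. ∎
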